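\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{{\mathrm e}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\osc}{{\mathrm{osc}}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The exact Gevrey order of the manifolds at infinity]{A Borel-plane approach to the exact Gevrey order of the manifolds at infinity in the three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the regularity of the stable manifolds of the periodic orbits at parabolic infinity in the three-body problem. For restricted problems, Baldom\'a, Fontich and Mart\'in showed that these manifolds are Gevrey-$1/3$ in McGehee's coordinates, and conjectured that the exponent cannot be lowered. We prove this for the Sitnikov problem with every eccentricity in $(0,1)$, and for the planar circular restricted problem with every mass ratio and every Jacobi constant. For the planar elliptic restricted problem, and for the full planar problem with arbitrary masses, we prove it for all orbits at infinity outside a nowhere dense null set. In particular, these manifolds are not analytic at infinity. No mass or eccentricity is assumed to be small.
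\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the planar three-body problem in Jacobi coordinates $Q,q\in\R^2\cong\C$:
\begin{equation}\label{3bp}
\begin{gathered}
\ddot q=\nabla_qV,\qquad \ddot Q=-(1-m_3)\frac{Q}{|Q|^3}+\frac{m_3}{\mu(1-\mu)}\nabla_QV,\\
V=\frac{1-\mu}{|q+\mu Q|}+\frac{\mu}{|q-(1-\mu)Q|}.
\end{gathered}
\end{equation}
The total mass is $1$, the binary has mass ratio $\mu\in(0,\frac12]$, and the third body has mass $m_3\in[0,1)$. The restricted problem is $m_3=0$.

Fix a Kepler ellipse of the binary, of either orientation and with eccentricity $e\in[0,1)$. By scaling, we take its period to be $2\pi$. Near it we describe $(Q,\dot Q)$ by Poincar\'e elements $(\theta,\bz)\in\R/2\pi\mathbb Z\times\R^3$. These are analytic coordinates in which the ellipse is $\bz=0$ and the Kepler flow is $\dot\theta=\omega(\bz)$, $\dot\bz=0$, with $\omega(0)=1$. For the third body we use McGehee's coordinates
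\[
q=r\e^{i\alpha},\qquad r=2/x^2,\qquad y=\dot r,\qquad L=r^2\dot\alpha .
\]
The vector field extends analytically to $x=0$, where it has the periodic orbits
\[
\gamma(\alpha_0,G):\qquad x=y=0,\quad \alpha=\alpha_0,\quad L=G,\quad \bz=0 .
\]
The stable manifold of $\gamma(\alpha_0,G)$ consists of the motions that escape with zero final speed, final direction $\alpha_0$ and final angular momentum $G$. Its expansion is the unique formal invariant graph
\begin{equation}\label{graph}
\bc:=\Big(\frac yx-1,\ \alpha-\alpha_0,\ L-G,\ \bz\Big)=\sum_{p\ge1}\bc_p(\theta)x^p,
\end{equation}
see Proposition~\ref{upper}. The unstable manifold is obtained by replacing $x$ with $-x$.

A series such as \eqref{graph} is \emph{Gevrey-$s$} if $\sup_\theta|\bc_p|\le C^{p+1}p!^{\,s}$ for some $C$. It has \emph{exact order $1/3$} if it is Gevrey-$1/3$ but not Gevrey-$s$ for any $s<1/3$. We begin with an alternative.

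\begin{theorem}\label{thmA}
For all $\mu,m_3,e,\alpha_0,G$, the series \eqref{graph} either converges or has exact order $1/3$.
\end{theorem}

Our main results decide between the two cases. In the circular restricted problem, fixing $G$ amounts to fixing the Jacobi constant.

\begin{theorem}\label{thmB}
Let $m_3=0$ and $e=0$. Then \eqref{graph} has exact order $1/3$ for every $\mu\in(0,\frac12]$, every $G\in\R$ and every $\alpha_0$.
\end{theorem}

\begin{theorem}\label{thmC}
Fix any $\mu\in(0,\frac12]$, $m_3\in[0,1)$ and $e\in[0,1)$. There is a finite set $\mathcal G\subset\R$ such that, for each $G\in\R\setminus\mathcal G$, the series \eqref{graph} has exact order $1/3$ for all but finitely many $\alpha_0\in\R/2\pi\mathbb Z$.
\end{theorem}

We also consider the Sitnikov problem
\begin{equation}\label{sit}
\ddot Z=-\frac{Z}{(Z^2+\varrho(t)^2)^{3/2}},\qquad \varrho=\tfrac12(1-e\cos E),\qquad t=E-e\sin E .
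\end{equation}
With $Z=2/x^2$ and $y=\dot Z$, its formal stable manifold at infinity is $y=x+\sum_{p\ge2}y_p(t)x^p$.

\begin{theorem}\label{thmD}
For every $e\in(0,1)$ there are constants $\Theta_p\in\C$, depending only on $e$ and on $p$ modulo $3$, such that
\[
y_p(t)=\Big(\frac34\Big)^{\sigma}\Gamma(\sigma)\Big(2\re\big(\Theta_p\,\e^{i(t-\pi\sigma/2)}\big)+o(1)\Big),\qquad \sigma=\frac{p+1}{3},
\]
as $p\to\infty$, uniformly in $t$. Moreover, $|\Theta_2|\ge e/100$. In particular, the series has exact order $1/3$.
\end{theorem}

We use the standard fact that Gevrey-$s$ series are stable under differentiation, substitution into analytic functions, composition and inversion, with constants that are uniform in parameters. The order therefore does not depend on the choice of analytic coordinates. It can be read off from the invariant curve of the Poincar\'e map on any one section $\theta=\text{const}$, and no regular parametrization of this curve has a lower order than the graph.

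\subsection{The manifolds at infinity}
McGehee \cite{McG} constructed these manifolds and showed that they are analytic for $x>0$. Smoothness in the planar problem was studied by Robinson \cite{Rob}. The manifolds are the starting point of the constructions of oscillatory motions in \cite{Mos,GMS,GK}.

Mart\'inez and Sim\'o \cite{MS} studied the Sitnikov expansion to high order. The growth law $(3/4)^{p/3}\Gamma((p+1)/3)$ is theirs, and to our recollection it is also announced in \cite{Si}. We know of no published proof of the lower bound. Later, Baldom\'a, Fontich and Mart\'in \cite{BFM} proved the Gevrey-$1/3$ upper bound for the Sitnikov and planar restricted problems. They conjectured \cite[Conjecture~4.5]{BFM} that parabolic infinity has invariant manifolds of exact order $1/3$, for all $e\in(0,1)$ in the first problem and for all $\mu\in(0,\frac12]$ in the second.

Theorems~\ref{thmB}--\ref{thmD} provide such manifolds for all these parameter values, and also for the full planar problem, which the conjecture does not include. In the Sitnikov and circular restricted problems, they cover every orbit at infinity. In the elliptic and full problems, we do not know whether the exceptional set allowed by Theorem~\ref{thmC} is empty.

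\subsection{Discussion}
Our starting point is the method of Kristiansen \cite{K}, who extended the convolution algebras of Bonckaert and De Maesschalck \cite{BDM} to inner problems of local bifurcations. One writes the invariant manifold as a graph over a degenerate variable and an angle, expands in Fourier modes in the angle, and applies the Borel transform in the other variable. Each mode then has one explicit divisor in the Borel plane, and the nonlinearity becomes a series of convolutions. Divergence is measured by Stokes constants attached to the zeros of the divisors.

Parabolic infinity has the same structure, with the Kepler time $\asymp x^{-3}$ as the large variable. The paper \cite{K} does not consider celestial mechanics, and it does not decide whether its Stokes constants vanish. Nonvanishing is our main task, and we use three different arguments.

For the Sitnikov problem, we estimate the convolutions with explicit constants. Here the Stokes constant appears as a limit of normalized Taylor coefficients, as in \cite{K2}. For the circular problem, we show that the Borel transform of Newton's equations preserves positivity in a suitable complex direction. Gelfreich and Sauzin \cite{GS} used positivity in the Borel plane for the H\'enon map. In the general case, we continue analytically to complex $\alpha_0$ and let $G\to\infty$, so that a single quadrupole term dominates. Large $G$ is also the perturbative regime of \cite{GMS}; the complex direction is what allows arbitrary $e$ and $m_3$.

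Theorem~\ref{thmA} is an alternative of the kind familiar from Ramis' theory of summability. Compare \cite{LH} for maps of the plane.

\subsection{Outline}
Section~\ref{secNF} gives the normal form and the upper bound. Section~\ref{secSit} proves Theorem~\ref{thmD}. In Section~\ref{secSect} we construct sectorial manifolds and prove Theorem~\ref{thmA}. Theorem~\ref{thmB} is proved in Section~\ref{secCirc}, and Theorem~\ref{thmC} in Section~\ref{secDiff}. Throughout, a subscript $n$ denotes the $n$th Fourier coefficient.

\section{The periodic orbits at infinity}\label{secNF}

\subsection{Normal form}
We write $\tilde q,\tilde Q$ for the conjugates of $q,Q$, and later treat $\tilde q$ as an independent complex variable. Let $(\mu_1,\lambda_1)=(1-\mu,-\mu)$ and $(\mu_2,\lambda_2)=(\mu,1-\mu)$. Then $V=(1+W)/r$, where
\begin{equation}\label{W}
\begin{aligned}
W&=\sum_{j=1,2}\mu_j\Big(1-\frac{\lambda_jQ}{q}\Big)^{-1/2}\Big(1-\frac{\lambda_j\tilde Q}{\tilde q}\Big)^{-1/2}-1\\
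&=\mu(1-\mu)\Big(\frac{3Q^2}{8q^2}+\frac{Q\tilde Q}{4q\tilde q}+\frac{3\tilde Q^2}{8\tilde q^2}\Big)+\cdots .
\end{aligned}
\end{equation}
The binary satisfies
\begin{equation}\label{binary}
(\dot\theta-\omega(\bz),\ \dot\bz)=r^{-1}\mathbf R .
\end{equation}
Both $W$ and $\mathbf R$ are analytic in $\theta$ and holomorphic in $(1/q,1/\tilde q,\bz)$ near $0$. Both vanish to second order in $(1/q,1/\tilde q)$. Consequently
\[
\dot x=-\tfrac14x^3y,\quad \dot y=-\tfrac14x^4+\cO(x^6),\quad \dot\alpha=\tfrac14Lx^4,\quad (\dot L,\dot\bz,\dot\theta-\omega)=\cO(x^6).
\]
With $\bc$ as in \eqref{graph} and $\Lambda=\operatorname{diag}(2,0,\dots,0)$, this becomes
\begin{equation}\label{nf}
\frac{dx}{d\theta}=-\tfrac14x^4(1+\phi),\qquad \frac{d\bc}{d\theta}=\tfrac14x^3(\Lambda\bc+\mathbf g),
\end{equation}
where $\phi=\cO(|x|+|\bc|)$ and $\mathbf g=\cO(|x|+|\bc|^2)$ are analytic in $(x,\bc,\theta)$. The Sitnikov problem has the same form, with $\theta=t$ and $\bc=y/x-1$.

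\subsection{A Banach algebra of Gevrey series}

\begin{proposition}\label{upper}
System \eqref{nf} has a unique formal invariant graph \eqref{graph}. It is Gevrey-$1/3$.
\end{proposition}

For the restricted problems, this is the result of \cite{BFM}.

\begin{proof}
Put $\bd=(x\partial_x+\Lambda)\bc$ and $\mathbf f=\phi\,x\partial_x\bc+\mathbf g$. Invariance means $\partial_\theta\bc=\frac14x^3(\bd+\mathbf f)$. In Fourier modes, this reads
\begin{equation}\label{fix}
\bd_0=-\mathbf f_0,\qquad \bd_n=\frac1{4in}(x\partial_x+\Lambda)x^3(\bd_n+\mathbf f_n)\quad(n\ne0).
\end{equation}
The coefficient of $x^p$ on the right involves only lower coefficients of $\bd$. This gives existence and uniqueness.

Consider the norm
\[
\Big\|\sum f_{p,n}x^p\e^{in\theta}\Big\|=\sum\frac{|f_{p,n}|\,\rho^p}{\Gamma(1+p/3)} .
\]
It is a Banach algebra norm, since $\Gamma(1+a)\Gamma(1+b)\le\Gamma(1+a+b)$ for $a,b\ge0$. The operator $(x\partial_x+\Lambda)x^3$ has norm at most $5\rho^3$. For series without constant term, $\|\bc\|$ and $\|x\partial_x\bc\|$ are at most $\|\bd\|$. On the ball $\|\bd\|\le\rho^{1/2}$, the map $\bd\mapsto\mathbf f$ therefore has size $\cO(\rho)$ and Lipschitz constant $\cO(\rho^{1/2})$. For small $\rho$, the right side of \eqref{fix} is a contraction of this ball, and the bound follows.
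\end{proof}

\section{The Sitnikov problem}\label{secSit}

\subsection{Equations in the Borel plane}
Let $u=4/(3x^3)$. Then $Z=\kappa u^{2/3}$ with $\kappa=(9/2)^{1/3}\in(1.65,1.66)$, and $dZ/du=x$. We substitute $y=x+h/x$ in the invariance equation $y_t+yy_Z=\partial_Z(Z^2+\varrho^2)^{-1/2}$ and obtain
\begin{equation}\label{sith}
h_t+\partial_u(h-F)=0,\qquad F=\sum_{j\ge1}\binom{-1/2}{j}\frac{\varrho^{2j}}{\kappa^{2j+1}}u^{-\sigma_j}-\frac\kappa4u^{2/3}h^2,
\end{equation}
where $\sigma_j=(4j+2)/3$.

Write $h=\sum\Gamma(\sigma)\hat h_\sigma(t)u^{-\sigma}$, so that its Borel transform is $\sum\hat h_\sigma w^{\sigma-1}$, and do the same for $F$. Then \eqref{sith} says $\partial_t\hat h_{\sigma+1}=\hat h_\sigma-\hat F_\sigma$, with solution
\begin{equation}\label{sitsol}
\hat h_{\sigma,0}=\hat F_{\sigma,0},\qquad \hat h_{\sigma,n}=-\sum_{l\ge1}(in)^{-l}\hat F_{\sigma-l,n}\quad(n\neq0).
\end{equation}
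We decompose $h=\sum_{j\ge1}h^j$ and $F=\sum_{j\ge1}F^j$ by degree in $\varrho^2$. Thus $F^j$ is the $j$th term of the sum in \eqref{sith} minus $\frac\kappa4u^{2/3}\sum_{j_1+j_2=j}h^{j_1}h^{j_2}$, and $h^j$ is obtained from $F^j$ by \eqref{sitsol}. Since $\sigma_{j_1}+\sigma_{j_2}-\frac23=\sigma_{j_1+j_2}$, only exponents $\sigma\in\sigma_j+\mathbb N_0$ occur in $h^j$ and $F^j$. All coefficients are real functions of $t$.

We measure functions of $t$ by
\[
|f|_e=|f_0|+\frac1e\sum_{n\ne0}|f_n|,
\]
which is an algebra norm because $0<e<1$. The classical Bessel expansion of Kepler motion \cite[\S17.2]{Wat} gives
\[
\varrho^2=\frac14+\frac38e^2-\sum_{n\ge1}\frac{J_n(ne)}{n^2}\cos nt .
\]
Here $J_n(ne)>0$, since the first positive zero of $J_n$ exceeds $n$. Setting $t=0$ gives $\sum J_n(ne)/n^2=e/2+e^2/8$. So the mean and the oscillating part of $\varrho^2$ each have norm at most $5/8$. Since $F^1=-\frac19\varrho^2u^{-2}$, and each $\hat h^1_\sigma$ involves only one of these two parts,
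\begin{equation}\label{first}
|\hat h^1_\sigma|_e\le\frac5{72}<0.07\quad\text{for all }\sigma,\qquad \hat F^1_{2,1}=\frac{J_1(e)}{18}\ge\frac{7e}{288}.
\end{equation}
The last inequality uses $J_1(e)\ge e/2-e^3/16$.

\begin{lemma}\label{gam}
For all $\sigma,\sigma'\ge2$,
\[
\frac\kappa4\sum_{l,l'\ge0}\frac{\Gamma(\sigma+l)\Gamma(\sigma'+l')}{\Gamma(\sigma+\sigma'+l+l'-\frac23)}<2.4 .
\]
\end{lemma}

\begin{proof}
Each term decreases in $\sigma$ and $\sigma'$ by log-convexity of $\Gamma$, so take $\sigma=\sigma'=2$. For fixed $l$, the sum over $l'\ge l$ telescopes to
\[
T_l=\frac{\Gamma(l+2)^2}{(l+\frac13)\Gamma(2l+\frac73)},\qquad\text{and}\qquad \frac{T_{l+1}}{T_l}=\frac{(l+2)^2(l+\frac13)}{4(l+\frac43)(l+\frac76)(l+\frac53)}\le\frac13 .
\]
The double sum is therefore at most
\[
2T_0+3T_1-\frac1{\Gamma(10/3)}=\frac{6+\frac{81}{70}-\frac37}{\Gamma(7/3)}<5.7,
\]
because $\Gamma(7/3)>1.19$. Finally, $1.66\cdot5.7/4<2.4$.
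\end{proof}

\begin{lemma}\label{tail}
Let $N_j=\sum_\sigma|\hat F^j_\sigma|_e$. Then every $N_j$ is finite, and $\sum_{j\ge4}N_j\le0.024$.
\end{lemma}

\begin{proof}
The explicit term of $F^j$ contributes at most
\[
\nu_j=\Big|\binom{-1/2}{j}\Big|\frac{(5/4)^j}{\kappa^{2j+1}\Gamma(\sigma_j)}
\]
to $N_j$. We have $\nu_2<0.0175$, and $\nu_{j+1}/\nu_j\le5/(4\kappa^2\sigma_j)<1/7$ for $j\ge2$. Define
\[
\beta_1=0.07,\qquad \beta_j=0.0175\cdot7^{2-j}+2.4\sum_{j_1+j_2=j}\beta_{j_1}\beta_{j_2}\quad(j\ge2).
\]
By \eqref{sitsol}, $|\hat h^j_\sigma|_e\le N_j$ for every $\sigma$. Induction using \eqref{first} and Lemma~\ref{gam} now gives $N_j\le\beta_j$ for $j\ge2$.

The partial sums $S_J=\sum_{j\le J}\beta_j$ satisfy $S_J\le0.0905+2.4S_{J-1}^2$. Hence $S_J\le0.135$ for all $J$. Since $\beta_2>0.029$ and $\beta_3>0.012$, we get $\sum_{j\ge4}\beta_j\le0.135-0.07-0.029-0.012=0.024$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thmD}}
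We have $y_p=(3/4)^\sigma\Gamma(\sigma)\hat h_\sigma$ with $\sigma=(p+1)/3$. By Lemma~\ref{tail}, $\sum_\sigma|\hat F_\sigma|_e<\infty$. By \eqref{sitsol}, the modes $n\ne\pm1$ of $\hat h_\sigma$ have total norm at most $\sum_{l\ge0}2^{-l}|\hat F_{\sigma-l}|_e$, which tends to zero. For $n=1$, as $\sigma\to\infty$ in a fixed class modulo $1$,
\[
\e^{i\pi\sigma/2}\hat h_{\sigma,1}\longrightarrow\Theta_p:=-\sum_{\sigma'\equiv\sigma}\e^{i\pi\sigma'/2}\hat F_{\sigma',1}.
\]
The mode $n=-1$ is the conjugate, so the asymptotic formula follows.

The class $p\equiv2$ corresponds to integer $\sigma$, and only $j=1,4,7,\dots$ contribute to it. A real function $f$ satisfies $|f_1|\le\frac e2|f|_e$. Hence \eqref{first} and Lemma~\ref{tail} give
\[
|\Theta_2|\ge\frac{7e}{288}-0.012\,e>\frac e{100}.
\]
This proves Theorem~\ref{thmD}. \qed

\section{Sectorial manifolds in the planar problem}\label{secSect}

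\subsection{Complex Levi-Civita coordinates}
Let $\ell=\e^{i\alpha_0}$. From now on we also allow any $(\ell,G)\in\C^*\times\C$. Define $a,b,A,B$ by
\[
q=-\frac{\ell a^2}2,\quad \tilde q=-\frac{b^2}{2\ell},\quad r=-\frac{ab}2,\qquad (\,)'=\frac{iab}{2}\frac d{dt},\quad A=a',\quad B=b' .
\]
Then
\begin{equation}\label{vel}
\dot q=\frac{2i\ell A}b,\quad \dot{\tilde q}=\frac{2iB}{\ell a},\quad L=\frac{aB-bA}2,\quad h:=V-\frac{\dot q\dot{\tilde q}}2=\frac{2(AB-1-W)}{ab}.
\end{equation}
Split $V=\langle V\rangle+V^\osc$ into its $\theta$-average and the remainder, and put $k=h-V^\osc$. Newton's equations are $\ddot q=2V_{\tilde q}$ and $\ddot{\tilde q}=2V_q$. They imply $\dot h=V_\theta\dot\theta+V_\bz\dot\bz$ and
\begin{equation}\label{LC}
\begin{gathered}
b'=B,\qquad A'=W_b+\tfrac12ah,\qquad B'=W_a+\tfrac12bh,\qquad L'=\tfrac12(aW_a-bW_b),\\
k'=-(A\partial_a+B\partial_b)V^\osc+\langle V\rangle_\bz\,\bz',\qquad (\theta',\bz')=\tfrac{iab}2(\dot\theta,\dot\bz).
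\end{gathered}
\end{equation}
We substitute \eqref{binary}, $a=(2L+bA)/B$ and $h=k+V^\osc$, and take the real variable $\theta$ as time. This makes \eqref{LC} a closed system for $\zeta=1/b$ and
\[
\by=(\by_*,k),\qquad \by_*=(A-1,\ B-1,\ L-G,\ \bz).
\]
We write it as
\begin{equation}\label{ext}
\frac{d\zeta}{d\theta}=\mathcal F(\zeta,\by,\theta)=\cO(\zeta^4),\qquad \frac{d\by}{d\theta}=\mathcal H(\zeta,\by,\theta).
\end{equation}
Both $\mathcal F$ and $\mathcal H$ are holomorphic near $(\zeta,\by)=0$.

In McGehee's coordinates, with $\psi=(\alpha-\alpha_0)/2$,
\[
\zeta=\frac{x\e^{i\psi}}{2i},\qquad \frac ab=\e^{2i\psi},\qquad A=\Big(\frac yx+\frac{iLx}2\Big)\e^{i\psi},\qquad B=\Big(\frac yx-\frac{iLx}2\Big)\e^{-i\psi}.
\]
So \eqref{graph} gives a formal invariant graph $\by=\sum_{p\ge1}\by_p(\theta)\zeta^p$ of \eqref{ext}, with $k=\cO(\zeta^3)$ by \eqref{vel}. This series is Gevrey-$s$, or convergent, exactly when \eqref{graph} is.

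To straighten the Kepler flow, we set
\begin{equation}\label{v}
v=\frac{b^2(b+3G)}6,\qquad\text{so that}\qquad \frac{dv}{d\theta}=-i\,\frac{(b+2G)B}{a\,\dot\theta}.
\end{equation}
We regard $v$ as a point on the Riemann surface of the logarithm. For large $|v|$, the inverse $b(v)=(6v)^{1/3}(1+\cdots)$ is a convergent series in $v^{-1/3}$.

\begin{lemma}\label{inv}
For $G\ge0$, the function $b(v)$ extends holomorphically to $|\arg v|<8\pi/5$. There $|\arg b|<4\pi/5$, and $\arg b$ has the sign of $\arg v$.
\end{lemma}

\begin{proof}
On the strip $|\operatorname{Im}\log b|<4\pi/5$, the derivative of $\log v$ with respect to $\log b$ is $2+b/(b+3G)$. Its real part is positive, since $|b/(b+3G)|\le1/\sin(\pi/5)<2$. So the map is injective. The two terms in $\arg v=2\arg b+\arg(b+3G)$ have the same sign. Thus $|\arg v|\ge8\pi/5$ on the edges of the strip, while $|v|$ tends to $0$ and $\infty$ at its ends. The image therefore contains $|\arg v|<8\pi/5$.
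\end{proof}

\subsection{The fixed-point problem}
For $j\in\mathbb Z$ and $0<\epsilon\le\pi/4$, let
\[
\mathcal S_j=\big\{|v|>R,\ |\arg v-(j-\tfrac12)\pi|<\pi-\epsilon\big\}.
\]
The overlap $\mathcal S_j\cap\mathcal S_{j+1}$ has bisector $\arg v=j\pi$ and opening $\pi-2\epsilon$. We consider initial points $v_0$ in two situations.
\begin{enumerate}
\item[(I)] The parameters $(\ell,G)$ lie in a compact subset of $\C^*\times\C$, $\epsilon$ is fixed, $R$ is large, and $v_0\in\mathcal S_j$.
\item[(II)] $G>0$ is large, $\ell=G^{-5/4}$, $\epsilon=\pi/4$, $R=\frac12$, and $v_0\in\mathcal S_{j_0}\cap\mathcal S_{j_0+1}$, where $j_0\in\{0,1\}$ and $j\in\{j_0,j_0+1\}$.
\end{enumerate}
Implicit constants below do not depend on $R$ in (I), nor on $G$ in (II).

Fix $\theta_0\in\R$. On the half-line $(-1)^j(\theta-\theta_0)\ge0$, write $v=v_0-i(\theta-\theta_0)+\chi$ and put
\[
P=|v_0|+|\theta-\theta_0|,\qquad M=1+|G|+P^{1/3},\qquad m=(P/M)^{1/2}.
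\]
Note that $M^{-1/2}\lesssim m\le M$. Let $\mathcal X$ be the Banach space of continuous $(\chi,\by)$ on this half-line with finite norm
\[
\sup_\theta\max\Big\{\frac{4|\chi|}{|\theta-\theta_0|\sin\epsilon},\ \ M^{1/4}|\by_*|,\ \ mM^{4/3}|k|\Big\}.
\]
Define
\[
\mathcal T(\chi,\by)(\theta)=\Big(\int_{\theta_0}^\theta\Big(\frac{dv}{d\theta}+i\Big),\ \ -\int_\theta^{(-1)^j\infty}\mathcal H\Big),
\]
where $dv/d\theta$ stands for the expression in \eqref{v}.

\begin{lemma}\label{sect}
In both situations, $\mathcal T$ has a unique fixed point in the unit ball of $\mathcal X$, and it is $\frac12$-Lipschitz on the closed ball of radius $\frac12$. The norm of the fixed point tends to zero as $R\to\infty$ in \textup{(I)} and as $G\to\infty$ in \textup{(II)}. The value $\by^j(v_0,\theta_0):=\by(\theta_0)$ is holomorphic in $v_0$, and in \textup{(I)} also in $(\ell,G)$.
\end{lemma}

\begin{proof}
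On the half-line, $|v_0-i(\theta-\theta_0)|\ge\sin\epsilon\cdot\max(|v_0|,|\theta-\theta_0|)$. Hence $|v|\asymp P$ on the unit ball. In (II) we also have $|\arg v-j_0\pi|<\frac\pi2+\arcsin\frac14<\frac{3\pi}5$, so Lemma~\ref{inv} applies. We claim that
\begin{equation}\label{sizes}
|b|\asymp m,\qquad |b+2G|\asymp M,\qquad \frac{|\ell|^2}{m^4}+\frac1{|\ell|^2M^4}\lesssim\varpi:=\frac{M^{-1/2}}{1+m}.
\end{equation}
In (I) this holds because $m\asymp M\asymp P^{1/3}$. In (II), Lemma~\ref{inv} gives $|b+2G|\asymp|b+3G|\asymp|b|+G$, and the first two relations follow from \eqref{v}. For the third, we have $G^{5/2}M^{-4}\le M^{-3/2}\lesssim\varpi$. Also $G^{-5/2}m^{-4}\lesssim\varpi$: if $P\le G^3$, then $M\asymp G$ and $(1+m)m^{-4}\lesssim G^2$, and otherwise $m\asymp M$.

On the unit ball, \eqref{sizes} gives $a=(b+2G)(1+\cO(M^{-1/4}))$ and $|q|^{-2}+|\tilde q|^{-2}\lesssim\varpi$. Hence $W$, $aW_a$, $bW_b$, $W_\bz$ and $\bz'$ are all $\cO(\varpi)$. It follows that
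\[
|V^\osc|\lesssim\frac{\varpi}{mM},\qquad |h|\lesssim\frac{M^{-4/3}}{m},\qquad \dot\theta=1+\cO(M^{-1/4}),\qquad |\theta'|\asymp mM=\frac Pm .
\]
Inserting these bounds in \eqref{LC} and \eqref{v}, we find
\begin{equation}\label{rates}
\Big|\frac{dv}{d\theta}+i\Big|\lesssim M^{-1/4},\qquad \Big|\frac{d\by_*}{d\theta}\Big|\lesssim\frac{M^{-1/3}}P,\qquad \Big|\frac{dk}{d\theta}\Big|\lesssim\frac1{MP^{3/2}} .
\end{equation}
The integrals of the last two bounds from $P$ to $\infty$ are $\cO(M^{-1/3}\log M)$ and $\cO(M^{-3/2}/m)$. So $\mathcal T$ maps the unit ball into a ball of radius $\cO(M_0^{-1/12}\log M_0)$, where $M_0=M(\theta_0)$. We may assume that this radius is at most $\frac14$.

The map $\mathcal T$ is holomorphic. As in \cite{EH}, Cauchy's estimate gives the Lipschitz bound, and hence the unique fixed point. Nearby parameter values give equivalent norms on the same space, so the holomorphic dependence follows from the implicit function theorem.
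\end{proof}

By uniqueness, $\by^j$ is $2\pi$-periodic in $\theta_0$. For large $|v_0|$ it does not depend on $\epsilon$, and the constructions (I) and (II) agree.

In (I) we have the better bound $W=\cO(P^{-4/3})$. Integrating first the equation for $k$, and then those for $A,B,L$, gives
\begin{equation}\label{orders}
k=\cO(P^{-2}),\qquad A-1,\ B-1=\cO(P^{-4/3}),\qquad L-G,\ a-b-2G=\cO(P^{-1}).
\end{equation}

\subsection{Completing the proof of Theorem~\ref{thmA}}
By Proposition~\ref{upper}, it remains to prove the following.

\begin{proposition}\label{flat}
If \eqref{graph} is Gevrey-$s$ for some $s<1/3$, then $\by^j=\by^{j+1}$ on $\mathcal S_j\cap\mathcal S_{j+1}$ for all $j$. Moreover, $\sum\by_p\zeta^p$ converges to these functions for small $\zeta$.
\end{proposition}

\begin{proof}
We may assume $s>0$. Choose $\epsilon$ with $\pi-2\epsilon>3s\pi$. Let $\by^{[N]}=\sum_{p\le N}\by_p\zeta^p$ and $\rho_N=cN^{-s}$, with $c>0$ small.

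By the invariance equation, the $\theta$-derivative of the formal series is also Gevrey-$s$. Summing geometric series, we obtain on $|\zeta|\le\rho_N$, uniformly in $N$,
\[
\by^{[N]}=\cO(\zeta),\qquad k^{[N]}=\cO(\zeta^3),\qquad \partial_\zeta\by^{[N]},\ \partial_\theta\by^{[N]}=\cO(1).
\]
For large $N$, the residual $\mathcal R_N=\partial_\theta\by^{[N]}+\mathcal F\partial_\zeta\by^{[N]}-\mathcal H$ is therefore uniformly bounded on this disc. It vanishes to order $N+1$ at $\zeta=0$, so $|\mathcal R_N|\le C(|\zeta|/\rho_N)^{N+1}$.

Let $v_0\in\mathcal S_j$ be large. On the unit ball of $\mathcal X$ we have $|\zeta|\le C_1P^{-1/3}$. Take the largest $N$ with $\rho_N\ge2C_1|v_0|^{-1/3}$. Then $N\asymp|v_0|^{1/(3s)}$ and $|\mathcal R_N|\le C2^{-N}|v_0|^3P^{-3}$.

Solve the equation for $v$ in \eqref{v} with $\by=\by^{[N]}(\zeta,\theta)$, starting from $v_0$. By the first bound in \eqref{rates}, this gives an element of $\mathcal X$ of norm at most $\frac12$. It differs from its image under $\mathcal T$ by the integral of $\mathcal R_N$. Lemma~\ref{sect} then yields
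\begin{equation}\label{approx}
|\by^j(v_0,\theta_0)-\by^{[N]}(1/b(v_0),\theta_0)|\le C|v_0|^32^{-N}.
\end{equation}
Consequently $\by^{j+1}-\by^j=\cO(\exp(-c'|v_0|^{1/(3s)}))$ on a sector of opening greater than $3s\pi$. A holomorphic function with this property is zero, by Watson's lemma \cite[Proposition~11]{Bal}.

As functions of $\zeta$, $\by^{j+6}$ and $\by^j$ coincide. The $\by^j$ therefore glue to a holomorphic function on a punctured $\zeta$-disc, bounded uniformly in $\theta_0$. By \eqref{approx} and the Gevrey bounds, its Taylor series is $\sum\by_p\zeta^p$.
\end{proof}

\section{The circular restricted problem}\label{secCirc}

Let $m_3=e=0$, and suppose for a contradiction that \eqref{graph} converges. After a reflection, a rotation and a shift of time, we may assume
\[
G\ge0,\qquad \ell=-1,\qquad \theta=t,\qquad Q=\e^{\pm it}.
\]
Put $w_*=1$ if $\mu<\frac12$, and $w_*=2$ if $\mu=\frac12$. The equations have period $2\pi/w_*$ in $t$. By uniqueness, so do the manifold and all functions constructed below. Only modes $n\in w_*\mathbb Z$ will therefore occur.

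\subsection{A family of complex orbits}
By Proposition~\ref{flat} and \eqref{orders}, the motion on the manifold is given by $\dot v=-i(1+F(v,t))$, where $F=\cO(|v|^{-4/3})$ is holomorphic in $v$. For $\re\tau$ large, the equation
\[
\chi(t)=i\int_t^\infty F(\tau-it'+\chi(t'),t')\,dt',\qquad t\in\R,
\]
is a contraction in the sup norm. Its solution satisfies $|\chi|\le C(\re\tau)^{-1/3}$, and $t\mapsto\tau-it+\chi(t)$ is an orbit.

For the rest of this section, $v$ denotes $\tau-it$. The orbits then define functions $q(v,t)$ and $\tilde q(v,t)$, holomorphic in a half-plane $\re v>R$ and periodic in $t$. The time derivative along orbits is $D=\partial_t-i\partial_v$. We compare with the Kepler solution by writing
\[
q=q_0-\xi,\qquad \tilde q=\tilde q_0-\tilde\xi,\qquad q_0=\tfrac12(b(v)+2G)^2,\qquad \tilde q_0=\tfrac12b(v)^2 .
\]
From \eqref{vel}, \eqref{orders} and the bound on $\chi$, we obtain throughout the half-plane
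\begin{equation}\label{xi}
|\xi|+|\tilde\xi|\le C|v|^{-1/3}(\re v)^{-1/3},\qquad |D\xi|+|D\tilde\xi|\le C|v|^{-4/3}.
\end{equation}
Since $r=-q^{1/2}\tilde q^{1/2}$ here, Newton's equation for $q$ becomes
\begin{equation}\label{newton}
-D^2\xi=\mathcal N:=\sum_{j=1,2}\mu_j(q_0-\xi-\lambda_jQ)^{-1/2}(\tilde q_0-\tilde\xi-\lambda_j\tilde Q)^{-3/2}-q_0^{-1/2}\tilde q_0^{-3/2}.
\end{equation}
The equation for $\tilde\xi$ is the same with the exponents $-1/2$ and $-3/2$ exchanged. All statements below apply to both equations.

The moments $\mathfrak m_l=\sum_j\mu_j\lambda_j^l$ satisfy $\mathfrak m_0=1$ and
\[
\mathfrak m_l=\mu(1-\mu)\big((1-\mu)^{l-1}-(-\mu)^{l-1}\big)\ge0\qquad(l\ge1).
\]
By the binomial series, $\mathcal N$ is a uniformly convergent sum of positive multiples of
\begin{equation}\label{terms}
\mathfrak m_{l_3+l_4}\;q_0^{-1/2-l_1-l_3}\,\tilde q_0^{-3/2-l_2-l_4}\;\xi^{l_1}\tilde\xi^{l_2}Q^{l_3}\tilde Q^{l_4},\qquad l:=l_1+\dots+l_4\ge1 .
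\end{equation}
The coefficients are at most $C^l$. Since $\mathfrak m_1=0$, \eqref{xi} gives
\begin{equation}\label{Nb}
|\mathcal N|\le C|v|^{-7/3}(\re v)^{-1/3}.
\end{equation}

\subsection{Equations in the Borel plane}
A bounded holomorphic function $f$ on $\re v>R$ is the Laplace transform of a unique distribution $\hat f(w)$ supported in $[0,\infty)$, its Borel transform. Products correspond to convolutions, and uniform limits to limits of distributions. On an interval $(-\infty,w_1)$, a convolution depends only on the restrictions of its factors to that interval.

\begin{lemma}\label{stielt}
The Borel transforms of $q_0^{-1/2}$ and $\tilde q_0^{-1/2}$ are positive continuous functions on $(0,\infty)$. Near $w=0$, both have the form
\[
\frac{\sqrt2\;6^{-1/3}}{\Gamma(1/3)}\,w^{-2/3}\big(1+\cO(w^{1/3})\big).
\]
\end{lemma}

\begin{proof}
Let $f=\sqrt2/b$ or $f=\sqrt2/(b+2G)$. By Lemma~\ref{inv}, $f$ is holomorphic for $|\arg v|\le\pi$, and $g(p):=-\operatorname{Im}f(\e^{i\pi}p)$ is positive for $p>0$. Moreover, $f=\cO(|v|^{-1/2})$ at $0$ and $f=\cO(|v|^{-1/3})$ at $\infty$. Cauchy's formula gives
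\[
f(v)=\frac1\pi\int_0^\infty\frac{g(p)}{v+p}\,dp,\qquad\text{so}\qquad \hat f(w)=\frac1\pi\int_0^\infty\e^{-pw}g(p)\,dp>0 .
\]
The behaviour at $w=0$ follows from the expansion of $b$ at infinity.
\end{proof}

By \eqref{xi} and \eqref{Nb}, the functions $D\xi$ and $\mathcal N$ are integrable on vertical lines. Their Borel transforms are therefore continuous. On the mode $n$, the operator $D$ becomes multiplication by $i(n+w)$. Hence $\widehat{\mathcal N}_n=-i(n+w)\widehat{(D\xi)}_n$, and
\begin{equation}\label{zero}
\widehat{\mathcal N}_{-w_*}(w_*)=0 .
\end{equation}

Inverting the Laplace transform on the line $\re v=R+1/w$ and using \eqref{Nb}, we get $|\widehat{\mathcal N}_n(w)|\le Cw^{5/3}$ for $0<w\le2$, uniformly in $n$. By \eqref{newton},
\begin{equation}\label{borel}
\hat\xi_n(w)=\frac{\widehat{\mathcal N}_n(w)}{(n+w)^2},\qquad 0<w<w_* .
\end{equation}
There is no additional term supported at $w=0$, because $\xi\to0$ as $v\to+\infty$. For each $w_1<w_*$, it follows that
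\begin{equation}\label{l1}
\sum_n|\hat\xi_n(w)|\le C(w_1)\,w^{-1/3},\qquad 0<w\le w_1 .
\end{equation}

\begin{lemma}\label{pos}
The Borel transforms of all Fourier modes of $\xi$ and $\tilde\xi$ are nonnegative on $(0,w_*)$.
\end{lemma}

\begin{proof}
Fix $w_1<w_*$. On $(0,w_1)$, the function $\widehat{\mathcal N}$ is given by the convolution series corresponding to \eqref{terms}. By Lemma~\ref{stielt} and \eqref{l1}, the terms of degree $l$, summed in absolute value over the modes, are bounded by
\[
C^l\,w^{(2l+1)/3}/\Gamma\big((2l+4)/3\big).
\]
So the series converges absolutely.

Replace each value of $\hat\xi_n$ and $\hat{\tilde\xi}_n$ by the nearest point of $[0,\infty)$. This does not increase absolute values. Let $d(w)$ be the sum over $n$ of the sizes of the changes, maximized over the two components. Then $d(w)\le Cw^{-1/3}$.

After the replacement, every mode of the convolution series is nonnegative. Indeed, the moments, the Fourier coefficients of $Q$ and $\tilde Q$, and the functions in Lemma~\ref{stielt} are all nonnegative. The replacement changes the series by at most $\mathcal K*d$, summed over the modes, where $\mathcal K$ is bounded on $(0,w_1)$ and
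\[
\mathcal K(w)=\tfrac49w+\cO(w^{4/3}).
\]
To see this, note that the terms with $l=1$ are $\frac12q_0^{-3/2}\tilde q_0^{-3/2}\xi+\frac32q_0^{-1/2}\tilde q_0^{-5/2}\tilde\xi$. Both products of powers are $\frac29v^{-2}(1+\cO(v^{-1/3}))$. The terms with $l\ge2$ contribute $\cO(w^{5/3})$ to $\mathcal K$, by the same bounds as above.

From \eqref{borel} we conclude that
\[
d(w)\le\frac{(\mathcal K*d)(w)}{\min_{n\in w_*\mathbb Z}(n+w)^2}.
\]
For small $w$ the denominator is $w^2$, and $w^{-2}\big(\frac49w*w^{-1/3}\big)=\frac25w^{-1/3}$. So for small $w_0$, the finite number $\sup_{(0,w_0)}w^{1/3}d$ is at most half of itself. Thus $d=0$ on $(0,w_0)$. On $[w_0,w_1)$ we have $d(w)\le C\int_0^wd$, and Gronwall's inequality gives $d=0$ there as well.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thmB}}
By Lemma~\ref{pos}, every term \eqref{terms} contributes a nonnegative amount to $\widehat{\mathcal N}_{-w_*}$ on $(0,w_*)$. We keep one term with $l_1=l_2=0$.

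If $\mu<\frac12$, take $\{l_3,l_4\}=\{1,2\}$, for which $\mathfrak m_3>0$. If $\mu=\frac12$, take $\{l_3,l_4\}=\{0,2\}$, for which $\mathfrak m_2>0$. Order the pair so that $Q^{l_3}\tilde Q^{l_4}=\e^{-iw_*t}$. By Lemma~\ref{stielt}, the Borel transform of this term is continuous and positive at $w_*$. Letting $w\uparrow w_*$ gives $\widehat{\mathcal N}_{-w_*}(w_*)>0$, which contradicts \eqref{zero}.

Hence \eqref{graph} diverges, and Theorem~\ref{thmA} shows that it has exact order $1/3$. \qed

\section{The difference for large angular momentum}\label{secDiff}

We return to arbitrary $\mu,m_3,e$. By \eqref{W}, the coefficient of $\tilde q^{-2}$ in $W$ at $\bz=0$ is
\[
\Psi(\theta)=\tfrac38\mu(1-\mu)\tilde Q(\theta)^2 .
\]
It is not constant. We can therefore choose $j_0\in\{0,1\}$ such that, with $\varsigma=(-1)^{j_0}$, we have $\Psi_n\ne0$ for some $n$ with $n\varsigma<0$. Put $\Delta\by=\by^{j_0+1}-\by^{j_0}$.

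\subsection{The leading term}

\begin{lemma}\label{meln}
In situation \textup{(II)}, $\Delta\by$ is not identically zero when $G$ is sufficiently large.
\end{lemma}

\begin{proof}
Take $v_0=\e^{ij_0\pi}$. Up to sign, the last component $\Delta k(v_0,\theta_0)$ is the integral of $dk/d\theta$ over $\R$, taken along the two half-orbits of Lemma~\ref{sect}.

Fix $\vartheta=\theta-\theta_0$ and let $G\to\infty$. By Lemma~\ref{sect}, $\by_*\to0$ and $v\to v_0(1-i\varsigma\vartheta)$. Moreover,
\[
b\sim(2v/G)^{1/2},\qquad a\sim2G,\qquad \tilde q^{-1}\sim-G^{-1/4}v^{-1},\qquad q^{-1}=\cO(G^{-3/4}).
\]
Hence $W=4\ell^2\Psi b^{-4}+o(G^{-1/2})$, and the error keeps this size when $b\partial_b$ is applied. In the equation for $k$ in \eqref{LC}, the terms $A\partial_aV^\osc$ and $\langle V\rangle_\bz\bz'$ are smaller than the bound in \eqref{rates} by the factors $m/M$ and $m\varpi$. Both factors tend to zero. The remaining term gives
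\[
G\frac{dk}{d\theta}=80i\,G\ell^2\,\Psi^\osc a^{-2}b^{-7}+o(1)\longrightarrow\frac{5i}{2\sqrt2}\,v_0^{-7/2}\,\frac{\Psi^\osc(\theta_0+\vartheta)}{(1-i\varsigma\vartheta)^{7/2}} .
\]
By \eqref{rates}, $G|dk/d\theta|\lesssim(1+|\vartheta|)^{-3/2}$, so dominated convergence applies. Since
\[
(1-i\varsigma\vartheta)^{-7/2}=\frac1{\Gamma(7/2)}\int_0^\infty w^{5/2}\e^{-w}\e^{i\varsigma w\vartheta}\,dw,
\]
Fourier inversion gives
\[
\lim_{G\to\infty}G\,\Delta k(v_0,\theta_0)=c\sum_{n\varsigma<0}|n|^{5/2}\e^{-|n|}\,\Psi_n\e^{in\theta_0},\qquad c\ne0 .
\]
By the choice of $j_0$, the right side is nonzero for some $\theta_0$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thmC}}
Let $\mathcal Z$ be the set of $(\ell,G)\in\C^*\times\C$ for which $\Delta\by$ vanishes for all $\theta_0$ and all large $v_0$ in the overlap. By Lemma~\ref{sect} and the identity theorem in $v_0$, this set is locally the common zero set of a family of holomorphic functions of $(\ell,G)$. Hence
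\[
\mathcal G_0=\{G\in\C:\ \C^*\times\{G\}\subset\mathcal Z\}
\]
is either all of $\C$ or a closed discrete set.

The overlap in situation (II) is connected. So Lemma~\ref{meln} shows that $(G^{-5/4},G)\notin\mathcal Z$ for all large $G>0$. Thus $\mathcal G_0$ is discrete, and $\mathcal G_0\cap\R$ is bounded above.

Let $\mathcal G$ be the set of real $G$ for which \eqref{graph} fails to have exact order $1/3$ for infinitely many $\alpha_0$. By Propositions~\ref{upper} and~\ref{flat}, each such pair satisfies $(\e^{i\alpha_0},G)\in\mathcal Z$. These values of $\e^{i\alpha_0}$ accumulate on the unit circle, so the identity theorem in $\ell$ gives $\mathcal G\subset\mathcal G_0$.

It follows that $\mathcal G$ has no finite accumulation point and is bounded above. Reflecting the plane reverses the orientation of the ellipse and changes $G$ to $-G$. The same argument for the reflected problem shows that $\mathcal G$ is bounded below. Hence $\mathcal G$ is finite. \qed

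\end{document}
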